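\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\seq}{\Rightarrow}
\newcommand{\hh}{\mid}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\CPC}{\mathrm{CPC}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\LK}{\mathrm{LK}}
\newcommand{\HJ}{\mathrm{HLJ}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\spr}{\mathit{sp}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Sequents, Hypersequents and Systems of Rules:\\ The Limits of Analyticity}
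\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many formalisms of structural proof theory arose because no satisfactory
sequent calculus could be found for some logic. Hypersequents came to
intermediate logics in this way, to accommodate G\"odel
logic~\cite{Avron91}. Systems of rules~\cite{Negri} gain expressive power
differently, by linking rule applications across a derivation. Ciabattoni and
Genco~\cite{CG} embedded hypersequents and two-level systems of rules
(\emph{2-systems}) into each other, and used the embedding to obtain natural
deduction calculi with higher-level rules. Embeddings, however, leave two
questions open: whether the additional structure is needed, and where it
ceases to be enough.

The known answers rest on restrictions on the form of the rules.
\emph{Structural} sequent rules yield no logic strictly between intuitionistic
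and classical logic~\cite{CGT}, and the logics obtained from structural
hypersequent rules were characterised by Lauridsen~\cite{Lauridsen}. Following
Iemhoff~\cite{Iemhoff}, Akbar Tabatabai and Jalali~\cite{ATJ} proved that a
logic with a \emph{semi-analytic} sequent calculus has Craig interpolation
(see~\cite{GJK} for a recent survey). This excludes such calculi for all but
seven intermediate logics, but G\"odel logic is one of the seven. Limitative
results for other rule formats are known in modal logic, see,
e.g.,~\cite{LP}. None of these results rules out an analytic calculus based on
a well-chosen logical rule with several principal formulae. And logical rules
do add power: one of them gives a cut-free hypersequent calculus for the logic
$\BD_2$ of frames of depth at most two~\cite{CMS}, which has no structural
one~\cite{Lauridsen}.

In this paper we address both questions for arbitrary schematic rules. A rule
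may have any number of principal formulae, of any complexity. It may move,
duplicate or restrict its contexts, it may be a cut, and it may be admissible
without being derivable. We prove the following.
\begin{itemize}
\item[$(i)$] \emph{Intuitionistic and classical logic are the only
intermediate logics that have a finite sequent calculus with the subformula
property.}
\item[$(ii)$] \emph{If an intermediate logic other than intuitionistic logic
has a finite hypersequent calculus with the subformula property, then for some
$m\geq 1$ it proves}
\[
\spr_m \;=\; \bigvee_{j=1}^{m}\Bigl(\bigl(a_j\wedge\bigwedge_{l\neq j}\neg a_l\bigr)\to (p_j\vee\neg p_j)\Bigr).
\]
\emph{Conversely, the logic axiomatised by $\spr_m$ has such a calculus.}
\end{itemize}

Ad $(i)$: Gentzen's two calculi thus exhaust what the sequent format can
achieve for intermediate logics. In particular G\"odel logic, each of its
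non-classical finite-valued versions and the logic of weak excluded middle
need additional structure. The same holds for natural deduction: rules that
discharge only formulae do not suffice, and a device such as the higher-level
rules of~\cite{CG} cannot be avoided.

Ad $(ii)$: A rooted poset validates $\spr_m$ iff among any $m$ non-maximal
points two have a common upper bound. No choice of logical rules takes
hypersequents, or 2-systems, below this threshold. They therefore miss every
logic with the disjunction property except intuitionistic logic (e.g., the
logics of Kreisel--Putnam, Scott and Gabbay--de Jongh), and they capture the
bounded depth logic $\BD_n$ exactly when $n\leq 2$.

Both results come from one construction. Starting from a finite configuration
that the logic forbids, we build a theorem of the logic that depends on many
implications jointly. A single rule application can inspect only boundedly
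many of them, and these are consistent with the theorem being false.

\medskip

\noindent Section~\ref{sec:pre} fixes the notions of rule and analytic
calculus, and illustrates the method on G\"odel logic.
Section~\ref{sec:posets} describes finite posets by formulae.
Section~\ref{sec:limits} contains the construction and the proofs of $(i)$
(Theorem~\ref{thm:seq}) and $(ii)$ (Theorems~\ref{thm:cutfree}
and~\ref{thm:hyp}). Section~\ref{sec:app} draws the consequences for
particular logics, for 2-systems and for natural deduction.

\section{Preliminaries}\label{sec:pre}

Formulae are built from variables and $\bot$ by $\wedge,\vee,\to$. We write
$\neg\varphi$ for $\varphi\to\bot$ and $\top$ for $\neg\bot$. Empty
disjunctions and conjunctions are $\bot$ and $\top$. An \emph{intermediate
logic} is a set of formulae between intuitionistic logic $\IPC$ and classical
logic $\CPC$, both included, that is closed under substitution and modus
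ponens.

\emph{Notation}. In a preorder, $\up x=\{y: y\geq x\}$ and
$\dn x=\{y:y\leq x\}$, and $x$ \emph{sees} $y$ if $x\leq y$. A map $h$ is a
\emph{p-morphism} if $h(\up x)=\up h(x)$ for all $x$. We denote by $C$ the
two-element chain, by $mP$ the disjoint union of $m$ copies of $P$, and by
$P\oplus F$ the poset obtained by placing all of $F$ above all of $P$. For
$b\geq 2$, $T^b_d$ is the tree of sequences over $\{1,\dots,b\}$ of length at
most $d$, ordered by extension.

A \emph{model of $L$} is a Kripke model all of whose points force all formulae
of $L$. We use two standard facts, see~\cite{CZ}. Every formula outside $L$
fails at the root of some rooted model of $L$. Every formula outside $\IPC$
fails in a model on some $T^b_d$. Kripke completeness of $L$ is never assumed.

A \emph{sequent} has the form $\Gamma\seq\Delta$, where $\Gamma,\Delta$ are
finite multisets of formulae. Our negative results and their proofs apply
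equally to lists, to sets and to single-conclusion sequents. A
\emph{hypersequent} $S_1\hh\dots\hh S_r$ is a finite multiset of sequents, its
\emph{components}. A point \emph{refutes} $\Gamma\seq\Delta$ if it forces all
of $\Gamma$ and nothing in $\Delta$. A model \emph{refutes} a hypersequent if
each component is refuted at some point. Given a class $\mathcal M$ of models,
a (hyper)sequent is \emph{valid} if no model in $\mathcal M$ refutes it. We say
that $\mathcal M$ \emph{determines} $L$ if $L$ consists of the formulae
$\varphi$ for which $\seq\varphi$ is valid.

\begin{definition}\label{def:rule}
A \emph{rule} is a schema with one conclusion and finitely many premisses
(none for an axiom). These are (hyper)sequents written with
\begin{itemize}
\item formula schemata, i.e.\ formulae built from metavariables for formulae,
\item metavariables for multisets, possibly under negations as in $\neg\Gamma$,
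\item for hypersequent rules, metavariables for hypersequents.
\end{itemize}
A metavariable for formulae or multisets may be restricted to formulae of
prescribed shapes. Here a \emph{shape} is a formula without repeated variables,
such as $\neg p$ or $p\to q$, and the formulae of that shape are its
substitution instances.

The \emph{rank} of a rule is the number of occurrences of $\to$ in its formula
schemata, negations not counted. The corresponding implications in an instance
of the rule are called \emph{principal}.
\end{definition}

A sequent rule is \emph{sound} for $\mathcal M$ if every instance with valid
premisses has a valid conclusion. For a hypersequent rule we require this also
after adding an arbitrary hypersequent $G$ to all premisses and to the
conclusion. This is no extra condition if, as usual, the rule already carries
an external context $G$.

Let $\An(\varphi)$ be the set of formulae built by $\wedge$ and $\vee$ from
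variables, $\bot$ and subformulae of $\varphi$. It is closed under subformulae,
and every implication in it is a subformula of $\varphi$.

\begin{definition}\label{def:analytic}
A derivation of $\seq\varphi$ is \emph{analytic} if it contains only formulae
of $\An(\varphi)$. An \emph{analytic sequent (hypersequent) calculus for $L$}
is a set of sequent (hypersequent) rules such that
\begin{enumerate}
\item the ranks of the rules are bounded,
\item the rules are all sound for some class $\mathcal M$ that determines $L$,
\item $\seq\varphi$ has an analytic derivation for every $\varphi\in L$.
\end{enumerate}
\end{definition}

\begin{remark}
The definition asks for less than the notion used in the introduction. Every
finite calculus satisfies~1, and the subformula property implies~3. For
sequents, validity just means $\bigwedge\Gamma\to\bigvee\Delta\in L$. Hence
2~says that the rules are admissible, and it holds in every calculus that
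derives exactly these sequents. For hypersequents it holds in every extension
of the standard calculus $\HJ$ (Lemma~\ref{lem:sound}). Imposing further side
conditions on sound rules, e.g.\ that a formula be atomic, only removes
derivations and does not affect our negative results.
\end{remark}

Our tool is a kind of map that behaves like a substitution except at a few
implications.

\begin{definition}
A \emph{translation} of $\An(\varphi)$ is a map $\sigma$ from $\An(\varphi)$ to
formulae that commutes with $\wedge$, $\vee$ and $\neg$, and such that each
$\sigma(\psi)$ results from $\psi$ by replacing occurrences of variables by
formulae, not necessarily uniformly. It is \emph{exact} at $\psi\to\theta$ if
$\sigma(\psi\to\theta)=\sigma(\psi)\to\sigma(\theta)$. Translations act on
(hyper)sequents formula by formula.
\end{definition}

\begin{lemma}\label{lem:instance}
Let $I$ be an instance of a rule, with all its formulae in $\An(\varphi)$. If a
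translation $\sigma$ is exact at the principal implications of $I$, then
$\sigma(I)$ is an instance of the same rule.
\end{lemma}
\begin{proof}
Let $I$ arise from the assignment $\alpha$ to the metavariables. By induction
on the subschemata $\xi$ of the formula schemata of the rule,
$\sigma(\alpha(\xi))$ is the instance of $\xi$ under the assignment
$\sigma\circ\alpha$. The same holds for negated multiset metavariables, as
$\sigma$ commutes with $\neg$. Since shapes have no repeated variables,
$\sigma(\psi)$ has every shape that $\psi$ has. So $\sigma\circ\alpha$ respects
the restrictions of the rule.
\end{proof}

\begin{example}\label{ex:LC}
We show that G\"odel logic $\LC$, the logic of linear frames, has no analytic
sequent calculus. Let $n\geq 2$ exceed the rank of all rules. With indices
modulo $n$, put $e_j=p_j\to p_{j+1}$. Then $\varphi=e_1\vee\dots\vee e_n$
belongs to $\LC$. Put $\tau_i=\bigvee_j p_j\vee\bigvee_{j\neq i}e_j$. Let
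$\sigma_i$ fix $p_1,\dots,p_n$ and each $e_j$ with $j\neq i$, send the other
variables to $\bot$, and send $e_i$ to $\top\to(e_i\wedge\tau_i)$.

At points forcing $\tau_i$, the translation $\sigma_i$ has the same effect as a
substitution. At all other points it makes every formula of $\An(\varphi)$
false. Points of the second kind exist: take the root of a chain along which
$p_{i+1},p_{i+2},\dots,p_{i+n}$, initially false, become true in turn. Hence,
for a valid sequent $S$ over $\An(\varphi)$, the sequent $\sigma_i(S)$ is valid
iff the antecedent of $S$ is non-empty. This condition does not depend on $i$.
In each inference some $e_i$ is not principal, so by Lemma~\ref{lem:instance}
the condition passes from the premisses to the conclusion. Thus no sequent in
an analytic derivation has an empty antecedent, and $\seq\varphi$ has no such
derivation.
\end{example}

\begin{remark}
Neither condition~1 nor the restriction to $\An(\varphi)$ can be dropped.
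Sonobe's cut-free calculus for $\LC$~\cite{Sonobe} has rules of unbounded rank.
The bounded-analytic sequent calculi of~\cite{CLR}, which also cover $\LC$,
allow cuts on axiom instances built from subformulae, and these contain new
implications.
\end{remark}

\section{From posets to formulae and back}\label{sec:posets}

The following is a version of Jankov's characteristic formulae~\cite{Jankov}
for posets that need not have a root. Given a finite poset $P$, take a variable
$p_x$ for each $x\in P$, write $p_x^+$ for $\bigvee_{y>x}p_y$, and put
\begin{align*}
\pi_P&=\bigwedge_{x<y}(p_y\to p_x)\wedge\bigwedge_{x,y}\Bigl((p_x\wedge p_y)\to\bigvee_{u\geq x,y}p_u\Bigr),\\
\delta_P&=\pi_P\wedge\bigwedge_{x<y}\Bigl(\bigl(p_x\wedge(p_y\to p_y^+)\bigr)\to p_x^+\Bigr),\\
\lambda_x&=\delta_P\wedge p_x,\qquad\qquad \nu_x=\lambda_x\to p_x^+ .
\end{align*}
If $w$ forces $\pi_P$, the set $\{y:w\Vdash p_y\}$ is downward closed and
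directed. So it is empty or equal to $\dn x$ for some $x$. We say that $w$ has
\emph{label} $x$ if $w$ forces $\delta_P$ and this set is $\dn x$. Note that
labels make sense in every model, and that some points may have none.

\begin{lemma}\label{lem:label}
If $w$ has label $x$, then all points of $\up w$ are labelled, and their labels
are exactly the elements of $\up x$. A point forces $\lambda_x$ iff it has a
label $\geq x$. A point fails $\nu_x$ iff it sees a point labelled $x$.
\end{lemma}
\begin{proof}
By persistence, each $v\geq w$ has a label $\geq x$. Let $y>x$. As $w$ forces
$\delta_P$ and $p_x$ but not $p_x^+$, it fails $p_y\to p_y^+$. Hence it sees a
point labelled $y$. The other claims follow from the definitions.
\end{proof}

\begin{definition}
A \emph{$P$-pattern} in a model is a p-morphism $h:U\to P$, with $U$ an upward
closed set of points, for which there are formulae $\theta_x$ ($x\in P$) such
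that, for all $w\in U$, $w\Vdash\theta_x$ iff $h(w)\geq x$. The logic $L$
\emph{admits} $P$ if some rooted model of $L$ has a surjective $P$-pattern.
\end{definition}

\begin{lemma}\label{lem:admit}
Let $L$ be an intermediate logic.
\begin{enumerate}
\item If $h:U\to P$ is a $P$-pattern in a model of $L$, then there is a model of
$L$ on the same frame in which each $w\in U$ has label $h(w)$.
\item If $L$ admits $P$, then $\bigvee_{x\in P}\nu_x\notin L$.
\item If $L$ admits $P$, then it admits every p-morphic image of $P$.
\item If $L$ admits $P$, then the frame $P$ validates $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ Reinterpret each $p_x$ as $\theta_x$. The result is a model of $L$, as $L$
is closed under substitution. At $w\in U$ we now have
$\{y:w\Vdash p_y\}=\dn h(w)$, so $\pi_P$ holds throughout $U$. If $h(w)=x<y$,
then $w$ sees a point mapped to $y$ and fails $p_y\to p_y^+$. So $\delta_P$
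holds throughout $U$.

2.\ By 1, there is a model of $L$ whose root sees every label.

3.\ If $f:P\to P'$ is a surjective p-morphism, then $f\circ h$ is a surjective
$P'$-pattern, with formulae $\bigvee\{\theta_x:f(x)\geq x'\}$ for $x'\in P'$.

4.\ Given a valuation on $P$, substitute $\bigvee\{\theta_x:x\Vdash p\}$ for
each variable $p$. Since $h$ is a p-morphism, a formula holds at $h(w)$ iff its
substitution instance holds at $w$. The instances of formulae of $L$ hold
everywhere.
\end{proof}

\begin{lemma}\label{lem:sp}
If $\spr_m\notin L$, then $L$ admits $mC$. In particular every $L\neq\CPC$
admits $C$.
\end{lemma}
\begin{proof}
Some rooted model of $L$ has points $w_1,\dots,w_m$ such that $w_j$ forces
$a_j$ and all $\neg a_l$ with $l\neq j$, and fails $p_j\vee\neg p_j$. The sets
$\up w_j$ are pairwise disjoint. Map $v\in\up w_j$ to the top of the $j$th
chain if $v\Vdash p_j\vee\neg p_j$, and to its bottom otherwise. A point
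failing $\neg p_j$ sees a point forcing $p_j$, so this is a surjective
p-morphism. It is a pattern, with the formulae $a_j$ for the bottoms and
$a_j\wedge(p_j\vee\neg p_j)$ for the tops. Finally, $\spr_1$ axiomatises
$\CPC$.
\end{proof}

\section{The limits of the two formalisms}\label{sec:limits}

We generalise Example~\ref{ex:LC}. Section~\ref{sec:formula} defines the
formula and Section~\ref{sec:trans} its translations. They are applied to
sequents in Section~\ref{sec:seq} and to hypersequents in
Section~\ref{sec:hyp}.

\medskip

\noindent\emph{Notation and Assumptions}. In Sections~\ref{sec:formula}
and~\ref{sec:trans} we fix numbers $m\geq1$, $b\geq2$, $d\geq1$ and $k\geq0$,
and a finite poset $F$. The number $k$ will bound the ranks. For the results
$(i)$ and $(ii)$ of the introduction, $F$ is empty. We put $T=T^b_{d-1}$ and
$n=(k+1)b$. The index $j$ ranges over $\{1,\dots,m\}$, and $i,i',l$ range over
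$\{1,\dots,n\}$.

\subsection{From forbidden posets to theorems}\label{sec:formula}

The tree $T^b_d$ consists of a root below $b$ copies of $T$. We widen it to $n$
copies. For each $j$, take a root $r_j$ below disjoint copies
$T_{j,1},\dots,T_{j,n}$ of $T$, whose roots are $t_{j,1},\dots,t_{j,n}$. Let
$Q$ be the disjoint union of these $m$ trees, with $F$ placed on top. We use
variables $q_x$ for $x\in Q$, define $q_x^+$ and $\pi_Q$ from them as in
Section~\ref{sec:posets}, and take one more variable $z$. For a non-empty
antichain $W\subseteq Q$ put
\[
e_W\;=\;\Bigl(\bigvee_{y\in W}q_y\Bigr)\to\Bigl(z\vee\bigvee_{y\in W}q_y^+\Bigr).
\]
The variable $z$ serves only to ensure that the consequent contains a variable.

\begin{definition}\label{def:demand}
A \emph{demand} is a pair $(x,W)$ of one of the following kinds:
\begin{itemize}
\item[(D0)] $W=\{y\}$, where $y\in F$ and $x<y$ in $Q$;
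\item[(D1)] $W=\{y\}\cup\{t_{j,i}:i\neq l\}$, where $x<y$ in $T_{j,l}$;
\item[(D2)] $W=\{t_{j,i}:i\notin A\}$, where $x=r_j$ and
$A\subseteq\{1,\dots,n\}$ has $b-1$ elements.
\end{itemize}
We put
\[
\gamma=\pi_Q\wedge\bigwedge_{(x,W)\text{ a demand}}\bigl((q_x\wedge e_W)\to q_x^+\bigr)
\qquad\text{and}\qquad
\varphi_Q=\gamma\to\bigvee_{j}e_{\{r_j\}}.
\]
\end{definition}

In every demand, $W$ is a non-empty antichain with an element above $x$. The
demand asks that each point playing the role of $x$ see a point playing a role
in $W$.

\begin{lemma}\label{lem:theorem}
If $L$ does not admit $mT^b_d\oplus F$, then $\varphi_Q\in L$.
\end{lemma}
\begin{proof}
Suppose $\varphi_Q\notin L$. Then the root of some model of $L$ forces $\gamma$
and fails every $e_{\{r_j\}}$. Say that $w$ has \emph{name} $x$ if
$\{y:w\Vdash q_y\}=\dn x$. By $\pi_Q$, all points above a point named $x$ have
names $\geq x$. A point failing $e_W$ sees a point with a name in $W$. So every
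$r_j$ occurs as a name. Moreover, for each demand $(x,W)$, a point named $x$
fails $e_W$, and therefore sees a name in $W\cap\up x$.

In (D0) and (D1) we have $W\cap\up x=\{y\}$. Hence, if $x$ is not one of the
$r_j$, a point named $x$ sees exactly the names in $\up x$.

For $w$ named $r_j$, let $I(w)$ be the set of those $i$ such that $w$ sees the
name $t_{j,i}$. By (D2), $I(w)$ is contained in no set of $b-1$ indices, so it
has at least $b$ elements. Choose $w_j$ named $r_j$ with $I(w_j)$ of least
size. Then $I(v)=I(w_j)$ for every $v\geq w_j$ named $r_j$. Choose a map
$c_j:\{1,\dots,n\}\to\{1,\dots,b\}$ whose restriction to $I(w_j)$ is onto.

Define $f:Q\to mT^b_d\oplus F$ as follows. It is the identity on $F$, sends
$r_j$ to the root of the $j$th tree, and sends $T_{j,i}$ isomorphically to the
$c_j(i)$th immediate subtree of that tree. This map is monotone, and
$f(\up x)=\up f(x)$ whenever $x$ is not one of the $r_j$. On
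$U=\bigcup_j\up w_j$, let $h(v)$ be the image under $f$ of the name of $v$.

If the name of $v$ is not one of the $r_j$, then $h(\up v)=\up h(v)$ by the
above. If $v\in U$ is named $r_j$, then $v\geq w_j$. So $v$ sees the names
$t_{j,i}$ for all $i\in I(w_j)$, and again $h(\up v)=\up h(v)$ by the choice of
$c_j$. Thus $h$ is a surjective p-morphism. It is a pattern, with the formulae
$\theta_u=\bigvee\{q_x:f(x)\geq u\}$. Hence $L$ admits $mT^b_d\oplus F$.
\end{proof}

\subsection{The translations}\label{sec:trans}

We now imitate a countermodel to $\varphi_Q$ on a simpler poset, in which the
points $r_j$ are detached from their subtrees. Let $P$ be the disjoint union of
all trees $T_{j,i}$ and of $m$ chains $r_j<s_j$, with $F$ placed on top. From
now on, labels and the formulae $\lambda_u$, $\nu_u$ refer to $P$.

For each $i$, let $g_i:P\to Q$ send every $s_j$ to $t_{j,i}$ and fix all other
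elements. This map is monotone. For a set $W$ as in (D1) or (D2), with index
$j$, put
\[
\chi_W=\bigwedge_{u\in W\cup\{s_j\}}\nu_u ,
\]
and call $i$ \emph{critical} for $W$ if $t_{j,i}\notin W$. In (D1) the only
critical index is $l$. In (D2) the critical indices are the elements of $A$.
No index is critical for the remaining sets $W$.

\begin{definition}\label{def:sigma}
The map $\sigma_i$ on $\An(\varphi_Q)$ sends $q_x$ to
$\bigvee\{\lambda_u: u\in P,\ g_i(u)\geq x\}$, and sends $\bot$ and all other
variables to $\bot$. It commutes with all connectives, with one exception. If
$i$ is critical for $W$, then $\sigma_i(e_W)$ is obtained from $e_W$ by
replacing each variable in the antecedent by $\top$, and each variable in the
consequent by
\[
\chi_W\quad\text{in case (D1)},\qquad\qquad \chi_W\vee\lambda_{s_j}\quad\text{in case (D2)}.
\]
\end{definition}

No $e_W$ is a negation, so $\sigma_i$ is a translation. In the exceptional
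cases, $\sigma_i(e_W)$ is intuitionistically equivalent to the displayed
formula.

\begin{example}
The logic $\KC$ of weak excluded middle does not admit the two-pronged fork
$T^2_1$. Here $m=1$, $F=\emptyset$, and $Q$ is a fork with $n$ prongs. The
demands require the root to see, for each $i$, a prong other than the $i$th.
Together they force two different prongs, but any $n-1$ of them can be met by a
single prong. The translation $\sigma_i$ reads the top of the chain $r_1<s_1$
as the $i$th prong. All demands except the $i$th are then really met. On the
implication belonging to the $i$th demand, $\sigma_i$ is not exact and pretends
that this demand is met as well.
\end{example}

\begin{lemma}\label{lem:free}
Let $I$ be an instance of a rule of rank at most $k$, with all its formulae in
$\An(\varphi_Q)$. Then, for some $i$, $\sigma_i(I)$ is an instance of the same
rule.
\end{lemma}
\begin{proof}
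At each implication, at most $b-1$ of the $\sigma_i$ fail to be exact. As
$k(b-1)<n$, some $\sigma_i$ is exact at all principal implications of $I$.
Apply Lemma~\ref{lem:instance}.
\end{proof}

Different inferences call for different indices $i$. The next lemma lets us
change the index freely.

\begin{lemma}\label{lem:key}
For all $i$ and $i'$ the following hold.
\begin{enumerate}
\item $\sigma_i(\varphi_Q)$ is intuitionistically equivalent to
$\bigvee_j\nu_{r_j}$.
\item Let $S$ be a sequent over $\An(\varphi_Q)$, and let a point $w$ of some
model refute $\sigma_i(S)$. If $w$ has none of the labels $s_1,\dots,s_m$, then
$w$ refutes $\sigma_{i'}(S)$. If $w$ has label $s_j$, then every point with
label $t_{j,i}$, in any model, refutes $\sigma_{i'}(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in an arbitrary model. By Lemma~\ref{lem:label} and the monotonicity of
$g_i$,
\begin{equation}\label{eq:q}
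w\Vdash\sigma_i(q_x)\quad\text{iff}\quad w\text{ has a label $u$ with }g_i(u)\geq x.
\end{equation}
Let $e_W$ occur in $\varphi_Q$. If $\sigma_i$ is exact at $e_W$, then
by~\eqref{eq:q}, and as $W$ is an antichain, a point fails $\sigma_i(e_W)$ iff
it sees a label in $g_i^{-1}(W)$. Together with Definition~\ref{def:sigma},
this shows that $\sigma_i(e_W)$ is equivalent to
\begin{equation}\label{eq:e}
\begin{array}{ll}
\nu_y & \text{if $W=\{y\}$ with $y\in F\cup\{r_1,\dots,r_m\}$},\\[2pt]
\chi_W\vee\lambda_{s_j} & \text{if $W$ is as in (D2) and $i$ is critical for $W$},\\[2pt]
\chi_W & \text{otherwise}.
\end{array}
\end{equation}
Unlabelled points fail $\lambda_{s_j}$. So at such points the value of
$\sigma_i(e_W)$ does not depend on $i$. For a point $w$ with label $u$, we
claim that
\begin{equation}\label{eq:lab}
w\nVdash\sigma_i(e_W)\quad\text{iff}\quad g_i(u)\leq y\text{ in $Q$ for some }y\in W.
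\end{equation}
In the first case of~\eqref{eq:e}, this holds because $u\leq y$ in $P$ iff
$g_i(u)\leq y$ in $Q$. Let then $W$ be as in (D1) or (D2), with index $j$. The
point $w$ fails $\chi_W$ iff the set $\up u$, taken in $P$, meets
$W\cup\{s_j\}$. We distinguish cases according to $u$.
\begin{itemize}
\item If $u\in F$, or if $u\in\{r_{j'},s_{j'}\}$ with $j'\neq j$, both sides
of~\eqref{eq:lab} are false.
\item If $u$ lies in a copy of $T$, then $w$ fails $\lambda_{s_j}$ and
$g_i(u)=u$. The set $\up u$ is the same in $P$ and in $Q$, and does not contain
$s_j$. So both sides say that $\up u$ meets $W$.
\item If $u=r_j$, then $w$ fails $\chi_W$ and $\lambda_{s_j}$, and both sides
are true.
\item If $u=s_j$, then $w$ fails $\chi_W$ and forces $\lambda_{s_j}$, and
$g_i(u)=t_{j,i}$. If $i$ is not critical, then $t_{j,i}\in W$. If $i$ is
critical in (D1), then $t_{j,i}$ is below the element of $W$ that lies in
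$T_{j,i}$. In these two situations both sides are true. If $i$ is critical in
(D2), both sides are false.
\end{itemize}
This proves~\eqref{eq:lab}.

Next, the translation of each conjunct of $\gamma$ holds at every point. For
the conjuncts of $\pi_Q$ this follows from~\eqref{eq:q}. Let $(x,W)$ be a
demand. A point forcing $\sigma_i(q_x)$ but not $\sigma_i(q_x^+)$ has a label
$u$ with $g_i(u)=x$. As $W$ has an element above $x$, this point fails
$\sigma_i(e_W)$ by~\eqref{eq:lab}, as required. Hence $\sigma_i(\varphi_Q)$ is
equivalent to $\bigvee_j\sigma_i(e_{\{r_j\}})$, and 1~follows
from~\eqref{eq:e}.

Every $\psi\in\An(\varphi_Q)$ is built by $\wedge$ and $\vee$ from variables,
$\bot$, the formulae $e_W$, the conjuncts of $\gamma$, and $\varphi_Q$. We have
therefore shown two things about the truth value of $\sigma_i(\psi)$:
\begin{itemize}
\item at an unlabelled point, it does not depend on $i$;
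\item at a point with label $u$, it is a function of $\psi$ and $g_i(u)$ alone,
the same function for all $i$ and all models.
\end{itemize}
Now 2~follows, since $g_i(u)=g_{i'}(u)$ for $u\notin\{s_1,\dots,s_m\}$, and
$g_i(s_j)=g_{i'}(t_{j,i})$.
\end{proof}

\subsection{Sequent calculi}\label{sec:seq}

\begin{theorem}\label{thm:seq}
An intermediate logic has an analytic sequent calculus if and only if it is
$\IPC$ or $\CPC$.
\end{theorem}
\begin{proof}
Gentzen's $\LJ$ and $\LK$ give one direction. Suppose that $L\neq\IPC,\CPC$ has
an analytic sequent calculus with ranks at most $k$.

As $L\neq\IPC$, by Lemma~\ref{lem:admit}(4) there is a tree $T^b_d$ that $L$
does not admit. Take one with $d$ least. Every one-point model is a model of
$L$, so $d\geq1$. Apply the construction with $m=1$ and $F=\emptyset$. By
Lemma~\ref{lem:theorem}, $\varphi_Q\in L$.

The logic $L$ admits $T$ by the choice of $d$, and admits $C$ by
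Lemma~\ref{lem:sp}. The poset $P$ is a disjoint union of copies of $T$ and $C$.
A pattern onto one of these copies is also a $P$-pattern, with $\theta_x=\bot$
for $x$ outside the copy. So, by Lemma~\ref{lem:admit}(1),
\begin{center}
$(\ast)$\quad each element of $P$ is the label of a point in some model of $L$.
\end{center}

Call a sequent $S$ over $\An(\varphi_Q)$ \emph{good} if $\sigma_i(S)$ is valid,
i.e.\ refuted in no model of $L$. This does not depend on $i$. Indeed, if
$\sigma_i(S)$ is refuted in a model of $L$, then by Lemma~\ref{lem:key}(2) and
$(\ast)$ so is $\sigma_{i'}(S)$, possibly in a different model.

Consider an inference with good premisses in an analytic derivation of
$\seq\varphi_Q$, and choose $i$ by Lemma~\ref{lem:free}. Its translation by
$\sigma_i$ is an instance of a sound rule with valid premisses. Hence the
conclusion of the inference is good. By induction on the derivation,
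$\seq\varphi_Q$ is good. But by Lemma~\ref{lem:key}(1), $\sigma_i(\varphi_Q)$
fails at any point labelled $r_1$, contrary to $(\ast)$.
\end{proof}

\subsection{Hypersequent calculi}\label{sec:hyp}

To refute a hypersequent we need points that lie in one model. In place of
$(\ast)$ we therefore need all labels to occur together, and this is where the
threshold arises.

\begin{theorem}\label{thm:roof}
Let $L$ have an analytic hypersequent calculus, and let $F$ be a finite poset,
possibly empty. If $L$ admits $mC\oplus F$ for all $m$, then $L$ admits
$mT^b_d\oplus F$ for all $m$, $b$ and $d$.
\end{theorem}
\begin{proof}
Let the rules have rank at most $k$ and be sound for a class $\mathcal M$ that
determines $L$. Suppose that $L$ does not admit $mT^b_d\oplus F$, with $m,b,d$
chosen so that $d$ is least. As $T^b_0$ is a p-morphic image of $C$,
Lemma~\ref{lem:admit}(3) gives $d\geq1$. Apply the construction to these data.
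By Lemma~\ref{lem:theorem}, $\varphi_Q\in L$.

Let $N=m(n+1)$. If $d=1$, then $T$ is a point and $P$ is a p-morphic image of
$NC\oplus F$. If $d>1$, then $C$ is a p-morphic image of $T$ (send the leaves
to the top and all other points to the bottom), so $P$ is a p-morphic image of
$NT\oplus F$. By the hypothesis in the first case, and by the choice of $d$ in
the second, $L$ admits $P$. By Lemma~\ref{lem:admit}(2), some
$M_0\in\mathcal M$ contains points with all the labels of $P$.

Let $G_0$ be the hypersequent with the components $\seq\nu_u$, for $u\in P$. A
model refutes $G_0$ iff every label occurs in it. Call a hypersequent $H$ over
$\An(\varphi_Q)$ \emph{good} if $G_0\hh\sigma_i(H)$ is valid. This does not
depend on $i$. Indeed, a model refuting $G_0\hh\sigma_i(H)$ contains all
labels, so by Lemma~\ref{lem:key}(2) the same model refutes each component of
$\sigma_{i'}(H)$.

Consider an inference with good premisses in an analytic derivation of
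$\seq\varphi_Q$, and choose $i$ by Lemma~\ref{lem:free}. Soundness, applied to
the translated inference with $G_0$ added, shows that the conclusion is good.
Hence $\seq\varphi_Q$ is good. But $M_0$ refutes
$G_0\hh{}\seq\sigma_i(\varphi_Q)$. For, by its choice, $M_0$ has a point
failing $\bigvee_{u\in P}\nu_u$, and this point fails $\sigma_i(\varphi_Q)$ by
Lemma~\ref{lem:key}(1).
\end{proof}

\subsubsection*{Calculi at the threshold}

Let $\SP_m$ be the logic axiomatised over $\IPC$ by $\spr_m$. Let $\HJ'$ be the
cut-free multiple-conclusion hypersequent calculus for $\IPC$. It has the
axioms $\varphi\seq\varphi$ and $\bot\seq{}$, internal and external weakening
and contraction, the rules of $\LK$ for $\wedge$, $\vee$ and $\to$ on the left,
and the rule inferring $\Gamma\seq\varphi\to\psi$ from
$\Gamma,\varphi\seq\psi$. All its rules carry an external context $G$. We add
the rule
\[
\infer[(\spr_m)]
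{G\hh\Gamma_1\seq\varphi_1\to\psi_1,\Delta_1\hh\dots\hh\Gamma_m\seq\varphi_m\to\psi_m,\Delta_m}
{\{G\hh\Gamma_j,\varphi_j\seq\psi_j,\Delta_j\}_{1\leq j\leq m}
&&\{G\hh\Gamma_j,\Gamma_l\seq{}\}_{1\leq j<l\leq m}}
\]
For $m=1$ this is the classical right rule for implication. Premisses of the
first kind are used in the same way in the rule for $\BD_2$ in~\cite{CMS}. The
completeness proof uses maximal underivable hypersequents, as in~\cite{AL}.

\begin{theorem}\label{thm:cutfree}
$\HJ'+(\spr_m)$ is a finite, cut-free, analytic hypersequent calculus for
$\SP_m$, and it has the subformula property.
\end{theorem}
\begin{proof}
\textbf{\textit{Soundness.}} Let $\mathcal M$ be the class of rooted models of
$\SP_m$. The rules of $\HJ'$ are clearly sound. Suppose that $M\in\mathcal M$
refutes the conclusion of $(\spr_m)$ but none of its premisses. Let $w_j$
refute the $j$th displayed component. Since $w_j$ fails $\varphi_j\to\psi_j$,
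it fails both $\psi_j$ and $\neg\varphi_j$. By the premisses of the first kind,
it then fails $\varphi_j$. By those of the second kind, it forces
$\neg\bigwedge\Gamma_l$ for all $l\neq j$. So the root of $M$ fails the
instance of $\spr_m$ with $a_j:=\bigwedge\Gamma_j$ and $p_j:=\varphi_j$, which
is impossible.

\smallskip

\noindent\textbf{\textit{Completeness.}} Every rule has the subformula
property, so it suffices to show that $\varphi\notin\SP_m$ whenever
$\seq\varphi$ is underivable. By the structural rules, we may regard sequents
as pairs of sets and hypersequents as sets. There are finitely many sequents
made of subformulae of $\varphi$. Let $H$ be a maximal underivable set of them
that contains $\seq\varphi$. Then:
\begin{quote}
$(\dagger)$ if a rule instance consists of subformulae of $\varphi$, and the
active components of its conclusion are in $H$, then so is the active
component of one of its premisses.
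\end{quote}
Otherwise all premisses would be derivable with context $H$, and external
contraction would derive $H$.

Take as points the sequents $w=(\Gamma_w\seq\Delta_w)$ of $H$ that are maximal
in $H$ under inclusion on both sides. Every sequent of $H$ extends to a point.
The sets $\Gamma_w$ and $\Delta_w$ are disjoint, and $\bot\notin\Gamma_w$. By
$(\dagger)$ and maximality, points satisfy the usual saturation conditions for
$\wedge$ and $\vee$, and $\psi\to\theta\in\Gamma_w$ implies $\psi\in\Delta_w$
or $\theta\in\Gamma_w$.

Call $w$ \emph{open} if there is $\psi\to\theta\in\Delta_w$ such that
$\psi\notin\Gamma_w$ or $\theta\notin\Delta_w$. Put $w\leq v$ if $w=v$, or if
$w$ is open and $\Gamma_w\subseteq\Gamma_v$. This is a preorder. Let $w$ force
the variables in $\Gamma_w$.

By induction on formulae, $w$ forces all of $\Gamma_w$ and nothing in
$\Delta_w$. The only case that needs comment is $\psi\to\theta\in\Delta_w$. If
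$w$ is not open, then $\psi\in\Gamma_w$ and $\theta\in\Delta_w$. If $w$ is
open, then $\Gamma_w,\psi\seq\theta$ is in $H$, by $(\dagger)$ for weakening
and for the right implication rule, and it extends to a point $v\geq w$. In
particular, $\varphi$ fails at some point.

It remains to show that the frame validates $\spr_m$. Otherwise, for some
valuation, there are points $w_1,\dots,w_m$ such that $w_j$ forces $a_j$ and
$\neg a_l$ ($l\neq j$) and fails $p_j\vee\neg p_j$. Each $w_j$ sees another
point, so it is open. Let $\varphi_j\to\psi_j$ witness this. Apply $(\dagger)$
to $(\spr_m)$ with $\Gamma_j=\Gamma_{w_j}$ and $\Delta_j=\Delta_{w_j}$. The
$j$th premiss of the first kind properly extends $w_j$, so it is not in $H$.
Hence some $\Gamma_{w_j},\Gamma_{w_l}\seq{}$ with $j<l$ is in $H$. It extends
to a point above $w_j$ and $w_l$, which forces both $a_j$ and $\neg a_j$, a
contradiction.
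\end{proof}

\begin{theorem}\label{thm:hyp}
Every intermediate logic other than $\IPC$ that has an analytic hypersequent
calculus contains $\spr_m$ for some $m$. More precisely, an intermediate logic
$L$ includes a logic other than $\IPC$ with such a calculus if and only if
$\spr_m\in L$ for some $m$.
\end{theorem}
\begin{proof}
Suppose that $L'$ has an analytic hypersequent calculus and contains no
$\spr_m$. By Lemma~\ref{lem:sp} and Theorem~\ref{thm:roof} with $F=\emptyset$,
it admits every $T^b_d$. So $L'=\IPC$ by Lemma~\ref{lem:admit}(4). This proves
the first claim and one direction of the second. For the other direction, use
Theorem~\ref{thm:cutfree} and note that $\SP_m\neq\IPC$, since $\spr_m$ fails
on the frame consisting of a root below $mC$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{For hypersequent calculi}

Let $\BD_n$ be the logic of the posets whose chains have at most $n$ elements.

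\begin{corollary}\label{cor:dp}
Let $L\neq\IPC$ be included in $\BD_3$ or in an intermediate logic with the
disjunction property. Then $L$ has no analytic hypersequent calculus.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:hyp}, it suffices to show that these logics contain no
$\spr_m$. The frame consisting of a root below $mC$ validates $\BD_3$ and
refutes $\spr_m$. A logic with the disjunction property that contains $\spr_m$
contains one of its disjuncts, say the $j$th. Substituting $\top$ for $a_j$ and
$\bot$ for the other $a_l$, we find that it contains $p_j\vee\neg p_j$. So it
contains $p_j$ or $\neg p_j$, which is impossible.
\end{proof}

This covers the logics of Kreisel--Putnam, Scott and Medvedev, and the
Gabbay--de Jongh logics of bounded branching, all of which have the disjunction
property (see~\cite{CZ}). Together with~\cite{CMS}, it shows that $\BD_n$ has
an analytic hypersequent calculus iff $n\leq2$. Each $\BD_n$ is defined by a
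geometric frame condition, and so has a finite cut-free labelled
calculus~\cite{DN}. Hence no embedding of labelled calculi into hypersequent
calculi preserves analyticity. By Theorem~\ref{thm:seq}, neither does any
embedding of hypersequent calculi into sequent calculi.

Extensions of $\KC$ contain $\spr_2$, so Theorem~\ref{thm:hyp} does not
restrict them. The poset $F$ of Theorem~\ref{thm:roof} does.

\begin{corollary}\label{cor:kc}
If $L\subseteq\KC+\BD_4$ and $L\not\subseteq\KC$, then $L$ has no analytic
hypersequent calculus. This applies to $\KC+\BD_n$ for all $n\geq4$.
\end{corollary}
\begin{proof}
Let $F$ be a single point. A root below $mC\oplus F$ is a frame for
$\KC+\BD_4$, so $L$ admits $mC\oplus F$ for all $m$. If $L$ had an analytic
hypersequent calculus, every $T^b_d\oplus F$ would validate $L$, by
Theorem~\ref{thm:roof} and Lemma~\ref{lem:admit}(4). Each finite rooted poset
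with a greatest element is a p-morphic image of one of these frames, and $\KC$
is complete for such posets~\cite{CZ}. So we would have $L\subseteq\KC$.
\end{proof}

\subsection{For 2-systems}

Let $\HJ$ be the hypersequent version of Gentzen's $\LJ$, including cut. We
first check that its extensions satisfy our soundness condition. The argument
is the usual Lindenbaum construction for hypersequents, cf.~\cite{BGL}.

\begin{lemma}\label{lem:sound}
Let $\mathbb H$ be a set of single-conclusion hypersequent rules with an
external context $G$. There is a class $\mathcal M$ of models for which the
valid single-conclusion hypersequents are exactly those derivable in
$\HJ+\mathbb H$. In particular, all rules of $\HJ+\mathbb H$ are sound for
$\mathcal M$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ consist of the models that refute no derivable hypersequent,
and let $H$ be underivable. By Zorn's lemma, extend the set of its components
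to a maximal set $X$ of sequents such that no hypersequent with all components
in $X$ is derivable. Then $S\notin X$ iff $G\hh S$ is derivable for some $G$
with all components in $X$. By the external structural rules, the complement
of $X$ contains the axioms of $\LJ$ and is closed under its rules, including
cut. So it consists of the sequents provable from the intuitionistic theory
$\Theta=\{\psi:(\seq\psi)\notin X\}$. The canonical model of $\Theta$ therefore
refutes exactly the sequents in $X$. It belongs to $\mathcal M$ and refutes
$H$.
\end{proof}

In~\cite[Sections 3 and 4]{CG}, each set $\mathbb S$ of 2-systems is turned
into a set $\mathbb H$ of hypersequent rules with an external context, one for
each 2-system, such that $\LJ+\mathbb S$ and $\HJ+\mathbb H$ derive the same
sequents. The transformation of derivations from $\LJ+\mathbb S$ into
$\HJ+\mathbb H$ given there introduces no new formulae.

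\begin{corollary}
Let $\mathbb S$ be a finite set of 2-systems, structural or not, such that
$\LJ+\mathbb S$ is consistent and each of its theorems has an analytic
derivation. Then its logic is $\IPC$ or contains some $\spr_m$. Moreover, it is
none of the logics of Corollaries~\ref{cor:dp} and~\ref{cor:kc}.
\end{corollary}
\begin{proof}
By the embedding and Lemma~\ref{lem:sound}, $\HJ+\mathbb H$ is an analytic
hypersequent calculus for the same logic.
\end{proof}

\subsection{For natural deduction}

Call a schematic natural deduction rule \emph{ordinary} if it infers $\varphi$
from $\varphi_1,\dots,\varphi_r$ and discharges a finite list $\Sigma_l$ of
formulae above each $\varphi_l$.

\begin{corollary}
Consider a finite set of ordinary rules in which $\varphi$ is derivable from
$\Gamma$ iff $\bigwedge\Gamma\to\varphi\in L$. If every theorem has a proof
consisting of its subformulae, then $L$ is $\IPC$ or $\CPC$.
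\end{corollary}
\begin{proof}
Take the axiom $\Gamma,\varphi\seq\varphi$ and rewrite each rule as
\[
\infer{\Gamma\seq\varphi}{\Gamma,\Sigma_1\seq\varphi_1&\dots&\Gamma,\Sigma_r\seq\varphi_r}
\]
These rules derive exactly the valid single-conclusion sequents with non-empty
succedent, so they are sound. A natural deduction proof becomes a sequent
derivation by writing, at each node, the assumptions discharged below it.
Assumptions that are discharged without being used need not be subformulae. To
omit them, we add the finitely many sound variants of the above rules in which
the $\Sigma_l$ are replaced by sublists. The result is an analytic sequent
calculus for $L$, and Theorem~\ref{thm:seq} applies.
\end{proof}

In particular, the higher-level rule in the natural deduction calculus for
G\"odel logic of~\cite{ACG,CG} cannot be replaced by finitely many ordinary
rules without losing the subformula property.

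\medskip

\noindent\textbf{Final Remark.} For sequents the classification is complete.
For hypersequents, Theorem~\ref{thm:hyp} determines exactly which logics lie
above some logic, other than $\IPC$, that has an analytic calculus. It does not
determine which extensions of $\SP_m$ have such a calculus themselves, and by
Corollary~\ref{cor:kc} not all of them do. We leave this finer classification
open, together with the corresponding question for nested sequents and for
systems with more than two levels of logical rules.

\end{document}
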